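# Sharper $L^1$ bounds in normal approximation

Claude

*Autonomous unpublished manuscript*

Let $F$ be the distribution function of a variance one sum of independent mean zero variables, and let $L$ be the sum of their absolute third moments. The best constant previously known in the inequality $\|F-\Phi\|_1\le cL$ is $c=1$. We lower it to $0.7$. We also prove that
$$\|F-\Phi\|_1\le \tfrac12L+KL^3$$
for an absolute constant $K$, and that neither the coefficient $1/2$ nor the exponent $3$ can be improved. The proofs combine a new zero bias inequality with a variational study of the worst case summands.

## 1. Introduction

If $X$ has mean zero and variance $\sigma^2\in(0,\infty)$, a variable $X^*$ has the $X$-zero biased distribution of Goldstein and Reinert [7] when
$$E[Xf(X)]=\sigma^2Ef'(X^*) \tag{1}$$
for all Lipschitz $f$. For $X$ and $X'$ with distribution functions $F$ and $H$, write
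$$d(X,X')=\|F-H\|_1=\sup_{|h'|\le1}\big(Eh(X)-Eh(X')\big), \tag{2}$$
the supremum being attained. Throughout, $Z$ is standard normal with distribution function $\Phi$ and density $\varphi$.

Let $W$ have mean zero, variance one and distribution function $F$, and let $F^*$ be the distribution function of $W^*$. The bounds of Goldstein [5] rest on
$$\|F-\Phi\|_1\le2\|F^*-F\|_1. \tag{3}$$
When $W$ is a sum of independent mean zero variables $X_1,\dots,X_n$, it is shown there that
$$\|F-\Phi\|_1\le cL,\qquad\text{where } L=\sum_{i=1}^nE|X_i|^3, \tag{4}$$
holds with $c=3$. Goldstein [6] and Tyurin [11] then obtained $c=1$, which is the most that (3) can give. This appears to be the best value known; see [3]. A single symmetric two point variable shows [6] that $c$ is at least
$$c_*=4\Phi(1)+4\varphi(1)-2\varphi(0)-3=0.535377\ldots. \tag{5}$$

Our substitute for (3) is the following inequality, which does not require independence.

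**Theorem 1.1.** *Let $W$ have mean zero, variance one and distribution function $F$. Let $Y$ and $\lambda>0$ be integrable variables on the same space as $W^*$, and let $G$ be an integrable variable on the same space as $W$. Suppose that for all bounded Lipschitz $g$,*
$$Eg(W)-Eg(W^*)=E[Yg'(W^*)], \tag{6}$$
$$E[\lambda g'(W^*)]=E[Gg(W)]. \tag{7}$$
*Then*
$$\|F-\Phi\|_1\le E\,\frac{(|Y|+2\lambda)^2}{8\lambda}+\frac{E|G|}{\sqrt6}. \tag{8}$$

The hypotheses can always be met. With $p^*$ the density of $W^*$, take $Y=((F^*-F)/p^*)(W^*)$, so that $E|Y|=\|F^*-F\|_1$, and take $\lambda$ constant and $G=\lambda W$. For any $Y$ satisfying (6), the best constant $\lambda$ gives
$$\|F-\Phi\|_1\le\tfrac12E|Y|+0.674\,(EY^2)^{1/2}. \tag{9}$$

Our main results concern (4). In both, $F$ is the distribution function of a variance one sum of independent mean zero variables, which need not be identically distributed.

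**Theorem 1.2.** $\|F-\Phi\|_1\le0.7\,L$.

**Theorem 1.3.** *There is an absolute constant $K$ such that*
$$\|F-\Phi\|_1\le\tfrac12L+KL^3.$$
*If the $X_i$ take the values $\pm n^{-1/2}$ with equal probability, so that $L=n^{-1/2}$, then*
$$\liminf_{n\to\infty}L^{-3}\big(\|F-\Phi\|_1-\tfrac12L\big)\ge\frac5{144}.$$

In particular, (4) holds with $c=c_*$ whenever $L$ is below an absolute threshold. We do not prove that it does so for all $L$.

Theorem 1.1 is proved in Section 2. In Section 3 we construct $Y$, $\lambda$ and $G$ for independent sums, and obtain Theorem 1.2 when all summands are bounded by $2L$. In Section 4 we show that worst case summands obey this bound. Section 5 contains the proof of Theorem 1.3.

For i.i.d. summands with a fixed distribution, Esseen [4] computed the limit of $\sqrt n\|F-\Phi\|_1$, and Zolotarev [12] found the largest possible limit of $\|F-\Phi\|_1/L$ to be $1/2$. Theorem 1.3 makes that bound uniform over all arrays and gives the exact order of the remainder. For uniform results in the supremum norm, see Chistyakov [2]. The argument of Section 4 bounds the support of an extremal summand by combining an optimality condition with the inequality for the remaining summands. He and Cheng [8] use this device for the i.i.d. Berry–Esseen constant.

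## 2. The Stein equation

Let $h$ be locally Lipschitz with $h'$ of polynomial growth, and set
$$f(x)=\frac1{\varphi(x)}\int_{-\infty}^x\big(h(y)-Eh(Z)\big)\varphi(y)\,dy.$$
Then $f$ and $f'$ grow at most polynomially, and
$$f'-xf=h-Eh(Z),\qquad f''=h'+\psi,\qquad\text{where }\psi=xf'+f. \tag{10}$$
The classical estimates [1, 10] treat $f$ and $f'$ separately. We need a joint one.

**Lemma 2.1.** *If $|h'|\le1$, then $|f|\le1$, $|\psi|\le1$ and*
$$|2f+xf'|+\sqrt6\,|f'|\le2. \tag{11}$$
*If $|h'(x)|\le(1+|x|)^k$, then $|f|$, $|f'|$ and $|f''|$ are at most $C_k(1+|x|)^k$.*

*Proof.* Let $J(x)=\int_{-\infty}^x\Phi=\varphi(x)+x\Phi(x)$ and $e=J/\Phi$. By (10), $(\Phi f'-Jf)'=\Phi h'$, so
$$\frac{f'(x)}{e(x)}-f(x)=\frac1{J(x)}\int_{-\infty}^xh'(y)\Phi(y)\,dy.$$
The right side is an average of $h'$. The solution corresponding to $h(-x)$ is $-f(-x)$, so $f'(x)/e(-x)+f(x)$ is likewise an average of $-h'$. Put $\omega(x)=x+2/e(x)$. When $|h'|\le1$, convexity in $t$ now gives
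$$|f(x)+tf'(x)|\le1\qquad\text{for}\quad \frac{x-\omega(x)}2\le t\le\frac{x+\omega(-x)}2.$$

For $x<0$ we have $\Phi(x-u)\le\Phi(x)e^{-|x|u}$ for $u\ge0$, whence $e(x)\le1/|x|$. Thus $\omega(x)\ge|x|$ for all $x$, and $\omega$ attains its minimum. From $e'=1+xe-e^2$ one finds
$$\omega'=3+\frac{x^2-\omega^2}2,$$
so the minimum is at least $\sqrt6$. The values $t=0$, $t=x$ and $t=(x\pm\sqrt6)/2$ are therefore admissible, which proves the first claim. For the second, the two averages are at most $C_k(1+|x|)^k$ in absolute value, and the same argument applies. $\square$

*Proof of Theorem 1.1.* Let $|h'|\le1$ and put $q=f'(2f+xf')$. By (11) and the arithmetic–geometric mean inequality, $|q|\le1/\sqrt6$. Moreover,
$$q'=2\psi f''+3(f')^2.$$
Hence $f'$ and $q$ are bounded and Lipschitz. By (10), (1), (6) and (7),
$$Eh(W)-Eh(Z)=E[Yf''(W^*)]=E[Yf''(W^*)-\lambda q'(W^*)]+E[Gq(W)].$$
The last term is at most $E|G|/\sqrt6$.

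For the other term, evaluate all functions at $W^*$. Let $\epsilon=\pm1$ be the sign of $Y-2\lambda\psi$, and let $t=1+\epsilon\psi\ge0$. Then
$$Yf''-\lambda q'\le(Y-2\lambda\psi)(h'+\psi)\le t(\epsilon Y+2\lambda-2\lambda t)\le\frac{(|Y|+2\lambda)^2}{8\lambda}.$$
Taking the supremum over $h$ gives (8). $\square$

## 3. A coupling construction for independent variables

Conditional expectations on finite partitions approximate each $X_i$ in $L^3$ and preserve independence and zero means. We may therefore assume from now on that each $X_i$ takes finitely many values. Write $\sigma_i^2=EX_i^2$, with $\sum\sigma_i^2=1$, and $W=\sum X_i$.

We start from the square biased pair construction of [7]. Choose $(I,\xi,\xi')$ according to
$$P(I=i,\xi=x,\xi'=y)=\tfrac12(x-y)^2P(X_i=x)P(X_i=y),$$
and put
$$a=\frac{|\xi-\xi'|}2,\qquad m=\frac{\xi+\xi'}2,\qquad\rho=\frac{\xi|\xi|-\xi'|\xi'|}{\xi-\xi'}.$$
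Thus $\rho=a+m^2/a$ when $|m|\le a$, and $\rho=2|m|$ otherwise. Given $(I,\xi,\xi')=(i,x,y)$, let $V$ be distributed as $W-X_i+m$, and let $\tau$ be independently uniform on $[-a,a]$. Set
$$W^*=V+\tau,\qquad Y=\tau-m.$$

**Proposition 3.1.** *Let $\lambda=\lambda(I,\xi,\xi')$ be a real function symmetric in its last two arguments, and put*
$$\gamma_i(x)=E[\lambda(i,x,X_i)(x-X_i)],\qquad G=\sum_i\gamma_i(X_i).$$
*Then $W^*$ has the $W$-zero biased distribution, and (6) and (7) hold for all locally Lipschitz $g$. Furthermore,*
$$E(|Y|\mid\xi,\xi')=\frac\rho2,\qquad E(Y^2\mid\xi,\xi')=m^2+\frac{a^2}3\le\frac38\rho^2,\qquad E\rho=L. \tag{12}$$

*Proof.* Let $X_i'$ be an independent copy of $X_i$. Integrating out $\tau$ and using symmetry,
$$E[\lambda g'(W^*)]=\frac12\sum_iE\big[\lambda(i,X_i,X_i')(X_i-X_i')\big(g(W)-g(W-X_i+X_i')\big)\big]=E[Gg(W)].$$
This is (7), and its case $\lambda=1$ is (1).

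Next, integration by parts gives
$$\int_y^x(t-x-y)g'(w+t)\,dt=xg(w+y)-yg(w+x)-\int_y^xg(w+t)\,dt.$$
Multiply by $(x-y)/2$, substitute $(X_i,X_i',W-X_i)$ for $(x,y,w)$, take expectations and sum over $i$. The left side becomes $E[Yg'(W^*)]$. The right side becomes $\sum_i\sigma_i^2Eg(W)-Eg(W^*)$, proving (6).

The conditional moments in (12) follow because $-Y$ is uniform between $\xi$ and $\xi'$. The inequality is clear for $|m|>a$, and for $|m|\le a$ it reduces to $(m^2/a^2-1/3)^2\ge0$. Finally,
$$E\rho=\frac12\sum_iE\big[(X_i-X_i')(X_i|X_i|-X_i'|X_i'|)\big]=L.\qquad\square$$

Taking $n=1$ and rescaling, (6) and (12) recover the inequality of [6] and [11],
$$EX^2\,d(X,X^*)\le\tfrac12E|X|^3. \tag{13}$$

**Proposition 3.2.** *If $|X_i|\le2L$ for all $i$, then $\|F-\Phi\|_1<0.7L$.*

*Proof.* Take $\lambda=\kappa\rho$ with $\kappa>0$. Then $\gamma_i(x)=\kappa(x|x|-EX_i|X_i|)$, so
$$EG^2\le\kappa^2\sum_iEX_i^4\le2\kappa^2L^2.$$
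By (8) and (12),
$$\|F-\Phi\|_1\le L\left(\frac14+\frac3{64\kappa}+\kappa\Big(\frac12+\frac1{\sqrt3}\Big)\right).$$
The minimum over $\kappa$ of the factor multiplying $L$ is $\frac14+\frac14\sqrt{3/2+\sqrt3}=0.6994\ldots$. $\square$

## 4. Extremal sums

For summands that are not normalized, let
$$s=\sum_iEX_i^2>0,\qquad b=\sum_iE|X_i|^3,\qquad D=d\Big(\sum_iX_i,\sqrt sZ\Big).$$
By scaling, the upper bounds in Theorems 1.2 and 1.3 have the form
$$D\le R(b,s)=c\,\frac bs+K\,\frac{b^3}{s^4}, \tag{14}$$
with $K=0$ in the first case and $c=1/2$ in the second.

Fix finite sets $\mathcal A_1,\dots,\mathcal A_n$, each containing $0$. Let $\mathcal C$ consist of all choices of mean zero distributions on these sets for which $s>0$. On $\mathcal C$ the ratio $b/s$ is bounded away from zero, while $D\le2\sqrt s$. By compactness, the supremum $c$ of $D/(b/s)$ over $\mathcal C$ is attained. So is the supremum $K$ of $(D-b/(2s))/(b^3/s^4)$, if it is positive. It suffices to bound these suprema uniformly in $n$ and the sets $\mathcal A_i$.

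In either case (14) holds throughout $\mathcal C$, with equality at some member. Rescale so that this member has $s=1$ and $b=L$, and call its sum $W$ *extremal*. Choose $h$ with $|h'|\le1$ and $Eh(W)-Eh(Z)=R(L,1)$. Put
$$h_t(x)=Eh(x+\sqrt tZ),\qquad N(t)=h_t(0).$$
The heat equation $\partial_th_t=h_t''/2$ and differentiation of the normal density give
$$|h_t'''|\le\frac{\|\varphi''\|_1}t=\frac{4\varphi(1)}t,\qquad|N''(1)|\le\frac{\|\varphi'''\|_1}4=\frac{\varphi(0)(1+4e^{-3/2})}2<0.378. \tag{15}$$

Fix a nonzero summand $X=X_i$, with variance $v$ and absolute third moment $\beta$. Let $-y$ and $z$ be its smallest and largest values, and let $\tilde X$ be the mean zero variable supported on these two points. Its variance is $\tilde v=yz$, and its absolute third moment is $\tilde\beta=\tilde v\tilde\rho$, where $\tilde\rho=(y^2+z^2)/(y+z)$. We have
$$\tilde v\ge v\qquad\text{and}\qquad|X|\le\frac{1+\sqrt2}2\,\tilde\rho. \tag{16}$$
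The first inequality is $E(X+y)(z-X)\ge0$, with equality only if $X=_d\tilde X$. The second follows from $\max_t(1+t)/(1+t^2)=(1+\sqrt2)/2$.

For $v<1$ and a mean zero variable $T$, define
$$\Lambda(T)=Eh_{1-v}(T)-N(1)-(ET^2-v)N'(1),\qquad j(v)=\int_0^1\frac{3r^2\,dr}{1-vr^2}.$$
Expanding in powers of $v$ shows that $j(v)\le1+0.6v/(1-v)\le1/(1-v)$. The first estimate below is a variant of Tyurin's bound [11] for test functions with bounded third derivative.

**Lemma 4.1.** *If $v<1$, then $|\Lambda(X)|\le0.1614\,j(v)\beta$ and $|\Lambda(\tilde X)|\le0.2\,j(v)\tilde\beta$.*

*Proof.* Let $u=ET^2\ge v$ and $t=1-vr^2$. By the heat equation and (1),
$$\frac d{dr}Eh_t(rT)=r\big(uEh_t''(rT^*)-vEh_t''(rT)\big).$$
Also $Eh_t''(r\sqrt vZ)=2N'(1)$ for every $r\in[0,1]$. Integrating over $r$,
$$\Lambda(T)=\int_0^1r\Big(vE\big[h_t''(rT^*)-h_t''(rT)\big]+(u-v)E\big[h_t''(rT^*)-h_t''(r\sqrt vZ)\big]\Big)dr.$$
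Hence (15) gives
$$|\Lambda(T)|\le\tfrac43\varphi(1)j(v)\big(v\,d(T^*,T)+(u-v)\,d(T^*,\sqrt vZ)\big).$$
For $T=X$, apply (13) and $\frac23\varphi(1)<0.1614$.

For $T=\tilde X$, (13) gives $d(T^*,T)\le\tilde\rho/2$. Here $T^*$ is uniform on $[-y,z]$, so we may take $T^*=m+a(2\Phi(Z)-1)$ with $a=(y+z)/2$ and $m=(z-y)/2$. Since $\sqrt v\le a$, the inequality in (12) yields
$$E(T^*-\sqrt vZ)^2=m^2+\frac{a^2}3-\frac{2a\sqrt v}{\sqrt\pi}+v\le m^2+\frac{a^2}3\le\frac38\tilde\rho^2.$$
Both distances are thus at most $\sqrt{3/8}\,\tilde\rho$, and $\frac43\varphi(1)\sqrt{3/8}<0.2$. $\square$

**Proposition 4.1.** *Let $W$ be extremal, and let $R_b$ and $R_s$ be the partial derivatives of $R$ at $(L,1)$. If $v<1$, then*
$$R(L,1)-R(L-\beta,1-v)\le0.1614\,j(v)\beta, \tag{17}$$
$$R_b\tilde\beta+R_s\tilde v\le0.2\,j(v)\tilde\beta+R(L-\beta,1-v)-R(L,1)+R_b\beta+R_sv. \tag{18}$$
*If $K=0$, then for every $v\le1$,*
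$$\tilde\beta-\beta\le\Big(L+\frac{0.189}c\Big)(\tilde v-v). \tag{19}$$

*Proof.* When $v<1$, replacing $X$ by $0$ gives a member of $\mathcal C$. So for $T$ independent of the other summands,
$$Eh(W-X+T)\le Eh_{1-v}(T)+R(L-\beta,1-v). \tag{20}$$
Taking $T=X$ and applying Lemma 4.1 gives (17).

Both atoms of $\tilde X$ are atoms of $X$. Therefore $(1-\epsilon)\mathcal L(X)+\epsilon\mathcal L(\tilde X)$ is a mean zero distribution on $\mathcal A_i$ for small $\epsilon$ of either sign. Put $w=\tilde v-v$. By (14), the function
$$\Theta(\epsilon)=N(1+\epsilon w)+R\big(L+\epsilon(\tilde\beta-\beta),1+\epsilon w\big)-(1-\epsilon)Eh(W)-\epsilon Eh(W-X+\tilde X)$$
is nonnegative near $0$, and it vanishes at $0$. The condition $\Theta'(0)=0$ reads
$$Eh(W-X+\tilde X)=N(1)+R(L,1)+wN'(1)+R_b(\tilde\beta-\beta)+R_sw.$$
Inserting this in (20) and applying Lemma 4.1 gives (18).

When $K=0$, the condition $\Theta''(0)\ge0$ reads
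$$2cw(\tilde\beta-\beta-Lw)\le w^2N''(1).$$
With (15), this gives (19) if $w>0$. If $w=0$, both sides of (19) vanish. $\square$

*Proof of Theorem 1.2.* Suppose that $W$ is extremal with $K=0$ and $c>0.7$. We show that $\tilde\rho\le1.65L$ for every nonzero summand. Then (16) gives $|X_i|\le2L$ for all $i$, and Proposition 3.2 contradicts $c>0.7$.

If $v=1$, then $\beta=L$. Otherwise (17) and $j(v)\le1/(1-v)$ give $c(\beta-Lv)\le0.1614\beta$. In both cases,
$$\sqrt v\le\beta/v\le1.3L. \tag{21}$$
Combining (19) and (21), we obtain $\tilde\rho\le\max(1.3L,\,L+0.27)$. This is at most $1.65L$ when $L\ge0.42$.

Now let $L<0.42$. By (21), $v<0.3$, so $j(v)<1.26$. Since $R_b=c$ and $R_s=-cL$, inequality (18) becomes
$$c\tilde v(\tilde\rho-L)\le0.2\,j(v)\tilde v\tilde\rho+\frac{cv^2(L-\beta/v)}{1-v}.$$
Divide by $c\tilde v$, and use $v\le\tilde v$, $\beta/v\ge\sqrt v$ and $v(L-\sqrt v)\le4L^3/27$. We obtain
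$$0.64\,\tilde\rho\le L+\frac{4L^3}{27\cdot0.7}\le1.04L,$$
so again $\tilde\rho\le1.65L$. $\square$

## 5. The optimal leading term

We first treat summands of size $O(L)$. Until the end of the proof of Proposition 5.1, assume
$$|X_i|\le ML\ \text{ for all } i,\qquad L\le1, \tag{22}$$
and let implied constants depend only on $M$. In the notation of Section 3, each of $a$, $|m|$, $|Y|$ and $\sigma_i$ is at most $ML$. By Rosenthal's inequality, every moment of $W$ and of $W-X_i$ is $O(1)$.

Call $g$ *regular* if it is locally Lipschitz and $|g(0)|+|g'(x)|\le C(1+|x|)^k$ for absolute constants $C$ and $k$.

**Lemma 5.1.** *Assume (22), and let $g$ be regular. Then, uniformly in $i$ and $|t|\le ML$,*
$$Eg(W-X_i+t)=Eg(Z)+O(L). \tag{23}$$
*For every $\lambda$ as in Proposition 3.1,*
$$E[\lambda g'(W^*)]=E\lambda\,Eg'(Z)+O\big(L(E\lambda^2)^{1/2}\big). \tag{24}$$

*Proof.* Let $u$ solve (10) for the test function $g$. By Lemma 2.1, $u$, $u'$ and $u''$ are polynomially bounded. Hence
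$$Eg(W)-Eg(Z)=E[Yu''(W^*)]=O(L).$$
Replacing $X_i$ by $t$ costs a further $O(L)$, which proves (23).

For (24), write $\gamma_i$ for $\gamma_i(X_i)$. These variables are independent with mean zero, and Jensen's inequality gives $EG^2\le2E\lambda^2$. By (7), $E[GW]=E\lambda$ and
$$E[\lambda g'(W^*)]=E[Gg(W)]=\sum_iE\big[G\big(\sigma_i^2u'(W)-X_iu(W)\big)\big].$$
In the $i$th term, split $G$ into $G-\gamma_i$ and $\gamma_i$. Taylor's formula gives
$$E[\sigma_i^2u'(w+X_i)-X_iu(w+X_i)]=O\big(\sigma_i^2L(1+|w|)^k\big).$$
As $G-\gamma_i$ is independent of $X_i$, the Cauchy–Schwarz inequality shows that the first parts contribute $O(L\|G\|_2)$ in total.

By (23) applied to $u$, and since $\sigma_i\le ML$, the second part of the $i$th term equals
$$-E[\gamma_iX_i]\,Eu(Z)+O(L\sigma_i\|\gamma_i\|_2).$$
These sum to $-E\lambda\,Eu(Z)+O(L\|G\|_2)$. Normal integration by parts gives $Eu(Z)=-Eg'(Z)$, completing the proof. $\square$

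**Proposition 5.1.** *Under (22), $\|F-\Phi\|_1\le L/2+O(L^3)$.*

*Proof.* Let $|h'|\le1$, with $f$ and $\psi$ as in (10). By (6),
$$Eh(W)-Eh(Z)=E[\tau h'(W^*)]-E[mf''(W^*)]+E[\tau\psi(W^*)]. \tag{25}$$
Define
$$A=Ea,\qquad S=\tfrac12E(\rho-a),\qquad Q=E\big[|\tau|-\tau h'(W^*)\big].$$
Since $A=\frac14\sum_iE|X_i-X_i'|^3$, Jensen's inequality gives $A\ge L/4$. Also $A\le L$, $S\ge0$ and $0\le Q\le A$. The first term on the right of (25) is exactly $L/2-S-Q$. We show that the deficits $S$ and $Q$ absorb the other two terms. Put
$$\mathcal E=L^{3/2}\big(\sqrt S+\sqrt Q\big)+L^3.$$

*Consequences of the deficits.* The two formulas for $\rho$ give $m^2\le ML(\rho-a)$, and $2tm\le\rho-a+t^2a$ for $|t|\le1$. Hence
$$Em^2=O(LS),\qquad tEm\le S+t^2A/2\quad\text{for }|t|\le1. \tag{26}$$

Let $E_\tau$ denote averaging over $\tau$ alone, and put $\delta=E_\tau[1-h'(W^*)\operatorname{sgn}\tau]$. The variable being averaged lies in $[0,2]$. For a given mean $\delta$, its integral against $|\tau|$ is least when it equals $2$ on $|\tau|\le a\delta/2$ and vanishes elsewhere. This proves the first of the inequalities
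$$E[a\delta^2]\le4Q,\qquad\big|E_\tau[w(\tau)h'(W^*)]\big|\le\delta\sup|w|\quad\text{for even }w. \tag{27}$$
The second holds because $E_\tau[w(\tau)\operatorname{sgn}\tau]=0$.

For $k=1,2,3$, let $H_k$ be the monic Hermite polynomial and $\eta_k=E[h'(Z)H_k(Z)]$. Apply (24) with $\lambda=a$ and $g(x)=\int_0^xh'H_k$, and then replace $H_k(W^*)$ by $H_k(V)$. This gives
$$A\eta_k=E[a\,h'(W^*)H_k(V)]+O(L^2).$$
By (23), $E[aH_k(V)^2]=A(k!+O(L))$. So (27) and the Cauchy–Schwarz inequality yield
$$|\eta_k|\le2\sqrt{k!\,Q/A}+O(L). \tag{28}$$
Multiplying the first equation of (10) by $H_{k+1}$ and integrating by parts shows that $E[f(Z)H_k(Z)]=-\eta_k/(k+1)$. That is,
$$Ef'(Z)=-\frac{\eta_1}2,\qquad Ef''(Z)=-\frac{\eta_2}3,\qquad E[Zf''(Z)]=-\frac{\eta_3}4. \tag{29}$$

*The second term of (25).* Use (24) with $g=f'$ and $\lambda=m$. Then use (26) with $t=\eta_2/2$, which is allowed since $|\eta_2|\le\sqrt2$, and finally (28). We get
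$$-E[mf''(W^*)]=\frac{\eta_2}3Em+O(\mathcal E)\le\frac23S+\frac{A\eta_2^2}{12}+O(\mathcal E)\le\frac23(S+Q)+O(\mathcal E).$$

*The third term of (25).* Integration by parts in $\tau$ gives
$$E[\tau\psi(W^*)]=\tfrac12E\big[(a^2-\tau^2)\psi'(W^*)\big],\qquad\psi'=(2f'+x\psi)+xh'.$$
The function $2f'+x\psi$ is regular. Since $E[Z\psi(Z)]=E[2f'(Z)+Zf''(Z)]$, its normal expectation is $O(|\eta_1|+|\eta_3|)$ by (29). By (23) and (28), its contribution is
$$O\big(L^2(|\eta_1|+|\eta_3|+L)\big)=O(\mathcal E).$$
For the function $xh'$, write $W^*=V+\tau$ and use (27). Its contribution is at most
$$\tfrac12E[a^2|V|\delta]+O(L^3)\le\big(Q\,E[a^3V^2]\big)^{1/2}+O(L^3)=O(\mathcal E).$$

Collecting the three terms,
$$Eh(W)-Eh(Z)\le\frac L2-\frac{S+Q}3+O\big(L^{3/2}(\sqrt S+\sqrt Q)+L^3\big)\le\frac L2+O(L^3).\qquad\square$$

*Proof of Theorem 1.3.* Let $W$ be extremal in the sense of Section 4, with $c=1/2$ and $K>0$. Theorem 1.2 gives $KL^2\le0.2$, so $K\le1.8$ if $L\ge1/3$.

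Suppose that $L<1/3$. Each summand then has $v\le L^{2/3}<1/2$. If $\beta\ge Lv$, then $L-\beta\le L(1-v)$, so the left side of (17) is at least
$$\frac{(\beta-Lv)/2-KL^3v}{1-v}.$$
It follows that $(0.5-0.1614)\beta\le0.7Lv$. Thus $\beta\le3Lv$ in every case.

In (18) we have $1/2\le R_b\le1.1$, $-1.3L\le R_s\le0$ and $j(v)\le2$. Moreover, for an absolute constant $C$,
$$R(L-\beta,1-v)-R(L,1)\le R(L,1-v)-R(L,1)\le CLv.$$
Therefore $0.1\tilde\beta\le1.3L\tilde v+(C+3.3)Lv$. By (16), condition (22) holds with an absolute $M$. Proposition 5.1 now bounds $K$ by an absolute constant, proving the first claim.

For the second claim put $a=n^{-1/2}=L$. Extend the support of $W$ to a lattice $\Gamma$ of span $2a$, and let $x$ range over the midpoints of adjacent lattice points. The lattice Edgeworth expansion [9, Chapter VI] states that, uniformly in such $x$,
$$F(x)=\Phi(x)+a^2r(x)\varphi(x)+o(a^2),\qquad r(x)=\frac{x^3-x}{12}.$$
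The function $F$ is constant on $(x-a,x+a)$. For $|t|\le a$, testing against $\operatorname{sgn}(u-t)$ gives
$$\int_{x-a}^{x+a}|F-\Phi|\ge\int_{-a}^a\operatorname{sgn}(u)\Phi(x+u)\,du+2\int_0^t\big(F(x)-\Phi(x+u)\big)du.$$
The first integrals on the right sum over $x$ to $E\operatorname{dist}(Z,\Gamma)$. Expanding this periodic function in its Fourier series shows that the sum is $a/2+O(e^{-\pi^2/(2a^2)})$.

Fix $T>0$. Take $t=a^2r(x)$ for $|x|\le T$ and $t=0$ otherwise. For $|x|\le T$ the last term is $a^4r(x)^2\varphi(x)+o(a^4)$, uniformly. Summing over $x$,
$$\|F-\Phi\|_1\ge\frac a2+\frac{a^3}2\int_{-T}^Tr^2\varphi+o(a^3).$$
Let $n\to\infty$ and then $T\to\infty$, and note that $Er(Z)^2=10/144$. $\square$

## 6. Remarks

The best constant in (4) lies between $c_*$ and $0.7$, and $c_*$ is the natural candidate. Theorem 1.3 confirms the candidate bound for $L\le((c_*-1/2)/K)^{1/2}$, though we have not computed $K$. The full statement remains open. One obstacle is that the extremal case is nearly tied. For sums of $n=1,2,3,4$ symmetric two point variables of equal size, the ratios $\|F-\Phi\|_1/L$ are about $0.535$, $0.532$, $0.521$ and $0.514$. A proof must therefore be exact at $n=1$ and lose less than one percent at $n=2$.

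Theorem 1.1 can give better constants when fourth moments are available. The construction of Section 3 has $EY^2=\frac13\sum_iEX_i^4$, so (9) yields
$$\|F-\Phi\|_1\le\frac L4+0.39\Big(\sum_iEX_i^4\Big)^{1/2}.$$
For the standardized symmetric binomial distribution this is $0.64/\sqrt n$ for every $n$, compared with $1/\sqrt n$ in [5].
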